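# Sharp Scaling Exponents for General Strong Polarization

Claude

*Autonomous unpublished manuscript*

## Abstract

Błasiok, Guruswami, Nakkiran, Rudra and Sudan proved that every mixing matrix over a prime field polarizes strongly. Its polar codes therefore come within $\epsilon$ of capacity at block length $(1/\epsilon)^\mu$ for some finite *scaling exponent* $\mu$. They give no bound on $\mu$. Even for Arıkan's $2\times2$ kernel, the known general estimate is polynomial in the field size $q$.

We prove that every polarizing $k\times k$ matrix over every finite field has $\mu=O(k\log k\,\log^2q)$. This is optimal in both parameters over prime fields and over fields of bounded characteristic.

Over prime fields we also find the leading constant. As $p\to\infty$, the largest exponent of a $k\times k$ mixing matrix over $\mathbb F_p$ is $(4/\pi^2+o(1))\,k\ln k\,\log_2^2p$, and Arıkan's kernel attains it for $k=2$. We obtain exact asymptotics for $2\times2$ kernels in fixed characteristic as well, and show that the worst-case exponent over general fields is not governed by the size of the field alone.

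## 1 Introduction

Arıkan's polar codes [Arı09] achieve the capacity of symmetric channels with quasi-linear encoding and decoding. For his binary kernel $G_2=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, the block length needed is polynomial in the inverse gap to capacity [GX15, HAU14]. This was extended to prime alphabets in [GV15], and to all mixing matrices over prime fields in [BGNRS22].

The authors of [BGNRS22] point out two limitations of their theorem: the field must be prime, and the analysis does not control the degree of the polynomial. The goal of this work is to determine how large that degree can be.

### 1.1 The speed of polarization

Let $q=p^m$ with $p$ prime. Logarithms are to base 2, and $L=\log q$. A *source* is a pair $W=(X,Y)$ of finitely valued random variables with $X\in\mathbb F_q$. Its entropy is $H(W)=H(X\mid Y)\in[0,L]$. A channel with uniform input defines a source.

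Let $M\in\mathbb F_q^{k\times k}$ be invertible. Take $k$ independent copies $(X_i,Y_i)$ of $W$ and put $\mathbf V=\mathbf XM$. The *children* of $W$ are
$$W^{(j)}=\big(V_j,\ (V_{<j},\mathbf Y)\big),\qquad j\in[k].$$
Start from $W_0=W$, let $W_{t+1}$ be a uniformly random child of $W_t$, and put $H_t=H(W_t)$. Then $H_t/L$ is the Arıkan martingale. We write $\rho(h)=\min\{h,L-h\}$.

**Definition 1.1 (Scaling exponent).** The exponent $\mu(M)$ is the infimum of those $\mu>0$ such that, for every source and every $\gamma\in(0,1)$,
$$\Pr[\rho(H_t)>\gamma^t]=O(k^{-t/\mu})\qquad(t\to\infty).$$

A finite exponent implies strong polarization in the sense of [BGNRS22].

**Definition 1.2 (Polarizing matrix).** Write $M=PM_0U$, where $P$ is a permutation matrix, $M_0$ is lower triangular with unit diagonal, and $U$ is upper triangular. We call $M$ *polarizing* if $M_0\ne I$ and the entries of $M_0$ generate the field $\mathbb F_q$.

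Mori and Tanaka [MT14] showed that this condition is necessary and sufficient for weak polarization of all sources. For prime $q$ it is the mixing condition. Let $\mu^*(k,q)$ be the largest exponent of a polarizing matrix in $\mathbb F_q^{k\times k}$.

### 1.2 Results I: The optimal bound for general kernels

**Theorem 1.3 (General bound).** There are absolute constants $C,c>0$ such that, for all $k\ge2$ and all prime powers $q$,
$$\mu^*(k,q)\le C\,k\log k\,\log^2q .$$
Moreover, $\mu^*(k,p)\ge c\,k\log k\log^2p$ for every prime $p$, and $\mu^*(k,p^m)\ge c\,m^2k\log k$ for every $m$.

### 1.3 Results II: Exact asymptotics

**Theorem 1.4 (Prime fields).** As the prime $p$ tends to infinity, uniformly in $k\ge2$,
$$\mu^*(k,p)=\Big(\frac4{\pi^2}+o(1)\Big)\,k\ln k\,\log^2p .$$
The matrix $G_2\oplus I_{k-2}$ attains this asymptotic value. In particular, Arıkan's kernel over $\mathbb F_p$ has exponent $(8\ln2/\pi^2+o(1))\log^2p$.

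It is natural to guess that the order in Theorem 1.3 is attained over every field. The second part of the next theorem disproves this.

**Theorem 1.5 (Extension fields).** Uniformly over polarizing $2\times2$ matrices $M$ over $\mathbb F_{p^m}$:

1. if $p$ is fixed and $m\to\infty$, then $\mu(M)=(2\ln2/\pi^2+o(1))\,m^2$;
2. if both $p$ and $m$ tend to infinity, then $\mu(M)=o(\log^2q)$.

### 1.4 Implications for polar codes

**Corollary 1.6.** Let $M$ be polarizing, $\mu>\mu(M)$ and $c<\infty$. For every symmetric memoryless channel over $\mathbb F_q$, there are polar codes with kernel $M$ and length $n=k^t$ that have gap to capacity $O(n^{-1/\mu})$, encoding and decoding time $O(n\log n)$, and failure probability $O(n^{-c})$.

Conversely, for large primes $p$, consider the kernel $G_2\oplus I_{k-2}$ and the additive channel over $\mathbb F_p$ whose noise is uniform on $\{1,\dots,\lceil\sqrt p\rceil\}$. Every polar code whose successive-cancellation decoder fails with probability at most $1/n$ has gap $\Omega(n^{-1/\mu_0})$, where $\mu_0=(4/\pi^2-o(1))k\ln k\log^2p$.

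The implied constants here do not depend on $n$. In the converse, failure probability is averaged over the message and the frozen symbols.

### 1.5 Comparison with previous analyses

**Earlier bounds.** For $G_2$ over $\mathbb F_2$, the exponent lies between $3.579$ [HAU14] and $4.63$ [WLVG23]. For $G_2$ over larger prime fields, the constants in [GV15] give a bound polynomial in $q$, and [GB18] gives better numerical bounds for individual primes. Finite exponents over non-prime fields appear in Wang's thesis [Wan21], so we claim no novelty for finiteness alone. Suitably chosen large kernels have exponents approaching 2 [GRY20, WD21], but these results do not apply to a prescribed kernel. We know of no earlier lower bound that grows with $q$. The slow polarization on the circle observed in [SGKW26] is a related phenomenon.

**Upper bounds.** We follow the local-to-global plan of [BGNRS22], including its reduction to two distinguished children. We also use concave potentials, as in [GX15, HAU14, MHU16]. The improvement in $q$ comes from entropic inverse theorems [Tao10, GMT23, GGK26], whose constants do not depend on the group. Over non-prime fields, a source close to an additive subgroup needs separate treatment. We keep the optimal dependence on $k$ by adding a second potential, which contracts in that situation.

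**Lower bounds.** Adding two independent copies of a wide discrete Gaussian raises its entropy by half a bit (see [Tao10]). This suggests that $H_t$ can behave like a random walk with steps $\pm\frac12$ on $[0,L]$, which predicts Theorem 1.4. The difficulty is that $t\to\infty$ with $p$ fixed, so rounding and wrap-around errors accumulate. We control a source together with its Fourier dual, in the spirit of Renes's channel duality [Ren18], and periodically remove the accumulated error with a short prescribed sequence of steps.

**What remains open.** We do not determine the order of $\mu^*(k,p^m)$ when $m\ge2$ and $p\to\infty$. The constant $C$ is not optimized, and we do not improve the numerical bounds for the binary kernel $G_2$.

### 1.6 Organization

Section 2 fixes notation and states the entropic lemmas. Section 3 turns one-step estimates into bounds on $\mu$, and Section 4 proves the upper bounds. Section 5 proves the entropic lemmas. Section 6 proves the lower bounds. Appendix A derives Corollary 1.6.

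## 2 Preliminaries and Notation

### 2.1 Sources and their children

The sum $W+W'$ is formed from independent copies and retains both pieces of side information. We write $\alpha W=(\alpha X,Y)$, and regard a random variable as a source without side information. Put
$$h=H(W),\qquad D_j=H(W^{(j)})-h,\qquad \Delta_\alpha(W)=H(W+\alpha W)-h,$$
$$\Theta_2(W)=H(W+W)-h,\qquad \Theta_3(W)=H(W+W+W)-h .$$
The last three quantities are nonnegative, and $\sum_jD_j=0$ by the chain rule. We write $\mathbb E_j$ for the average over $j\in[k]$.

In Definition 1.2, the factor $P$ only permutes identically distributed copies. The factor $U$ multiplies each child by a nonzero scalar and shifts it by a function of its side information. Neither changes the law of $(H_t)$. **We therefore assume that $M\neq I$ is lower triangular with unit diagonal.**

**Lemma 2.1 (Two distinguished children).** There are $a<b$ and $\alpha,\beta\ne0$, depending only on $M$, such that every source satisfies
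$$D_a\ge\Delta_\alpha(W),\qquad D_b\le-\Delta_\beta(W).$$
Up to irrelevant side information, $W^{(a)}=W+\alpha W+W'$ for some source $W'$. If $k=2$, then $\alpha=\beta=M_{21}$.

*Proof.* Let $a$ be the first column and $b$ the last row in which $M$ differs from $I$. Then $V_i=X_i$ for $i<a$, and $V_a=X_a+\sum_{i>a}M_{ia}X_i$. Take $\alpha$ to be a nonzero coefficient in this sum.

Next, $V_b=X_b$ and $V_{<b}=X_{<b}M'+X_b\mathbf r$, with $M'$ invertible and $\mathbf r\ne0$. So $V_{<b}$ determines $X_i+\beta X_b$ for some $i<b$ and $\beta\ne0$. Hence
$$H(W^{(b)})\le H(X_b\mid X_i+\beta X_b,\mathbf Y)=h-\Delta_\beta(W).\qquad\square$$

The next lemma is a form of the fibring inequality of [GMT23, GGMT25].

**Lemma 2.2.** For any sources $W_1,\dots,W_r$,
$$\mathbb E_j\,H\big(W_1^{(j)}+\dots+W_r^{(j)}\big)\le H(W_1+\dots+W_r).$$
In particular, $\Delta_\alpha(W_t)$, $\Theta_2(W_t)$ and $\Theta_3(W_t)$ are supermartingales.

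*Proof.* Apply $M$ to $k$ copies of each source, obtaining $\mathbf V^1,\dots,\mathbf V^r$ with sum $\mathbf S$. Let $\mathbf Y$ be all the side information. Then
$$kH\Big(\sum_iW_i\Big)=\sum_jH(S_j\mid S_{<j},\mathbf Y)\ge\sum_jH(S_j\mid V^1_{<j},\dots,V^r_{<j},\mathbf Y).\qquad\square$$

We also use the identity $\sqrt y=1+\frac{y-1}2-\frac{(\sqrt y-1)^2}2$. It shows that if $R\ge0$, $x>0$ and $\mathbb ER\le x$, then
$$\mathbb E\sqrt R\le\sqrt x\,\Big(1-\tfrac12\,\mathbb E\big(\sqrt{R/x}-1\big)^2\Big).\tag{1}$$

### 2.2 Ruzsa distance and subgroups

The *Ruzsa distance* is
$$d(W;W')=H(W-W')-\tfrac12H(W)-\tfrac12H(W').$$
It is the average of the distances between the conditional laws of the two sources. It is symmetric, obeys the triangle inequality, and is at least $\frac12|H(W)-H(W')|$. For random variables, $d(X;-X)\le3d(X;X)$. See [Tao10] for these facts. Note that $\Delta_\alpha(W)=d(W;-\alpha W)$.

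For an additive subgroup $A\le\mathbb F_q$, let $U_A$ be uniform on $A$, and define
$$\phi=H(X\bmod A\mid Y),\qquad \chi=\log|A|-H(X\mid X\bmod A,\,Y),\qquad \kappa_A(W)=\phi+\chi.$$
Both $\phi$ and $\chi$ are nonnegative, and
$$H(W)=\log|A|+\phi-\chi,\qquad d(W;U_A)=\tfrac12\kappa_A(W).\tag{2}$$
Adding an independent source cannot increase $\chi$, as one sees by revealing the added variable.

If $\alpha\neq0$ and $\alpha A\ne A$, then $d(U_A;U_{\alpha A})=\log[A+\alpha A:A]\ge\log p$. The triangle inequality then gives
$$\Delta_\alpha(W)\ge\log p-\kappa_A(W).\tag{3}$$

We call $\{0\}$ and $\mathbb F_q$ the *trivial* subgroups. We call $\alpha\ne0$ a *generator* if $\mathbb F_p(\alpha)=\mathbb F_q$. Only trivial subgroups are invariant under a generator.

### 2.3 Results from additive combinatorics

Below, all random variables are finitely valued and $X'$ is an independent copy of $X$.

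**Theorem 2.3** ([GMT23, Prop. 1.3]). There is an absolute $\varepsilon_0>0$ such that, in any abelian group, $d(X_1;X_2)\le\varepsilon_0$ implies that some finite subgroup $A$ satisfies $d(X_i;U_A)\le12\,d(X_1;X_2)$ for $i=1,2$.

**Theorem 2.4** ([Tao10, Prop. 5.2]). If $H(X+X')\le H(X)+K$ in an abelian group, then one can write $X=U+Z$, where $H(Z)=O_K(1)$ and $U$ is uniform on a set $A_0+P$ of size $O_K(2^{H(X)})$. Here $A_0$ is a finite subgroup and $P$ is a generalized arithmetic progression of rank $O_K(1)$.

**Theorem 2.5** ([GGK26, Thm. 1.1]). For every $\varepsilon>0$ there is $K$ such that, over any prime field, $\rho(H(X))\ge K$ implies $H(X+X')\ge H(X)+\frac12-\varepsilon$.

### 2.4 Entropic lemmas

The following four lemmas are proved in Section 5. Put $\omega(\kappa)=4/\log(1/\kappa)+2\sqrt\kappa$, which tends to $0$ with $\kappa$.

**Lemma 2.6 (Sums near a subgroup).** Suppose that $\kappa_A(W_i)\le\kappa\le\frac14$ for $i=1,2$, and that $W_i$ has parameters $(\phi_i,\chi_i)$. Then the parameters of $W_1+W_2$ satisfy
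$$(1-\omega(\kappa))(\phi_1+\phi_2)\le\phi\le\phi_1+\phi_2,\qquad\chi\le\omega(\kappa)\chi_1 .$$

**Lemma 2.7 (Small increments).**

1. If $\alpha\ne0$ and $\Delta_\alpha(W)\le\varepsilon_0$, then $\kappa_A(W)\le26\Delta_\alpha(W)$ for some subgroup $A$.
2. There is an absolute $c_0>0$ such that $\Delta_\alpha(W)\ge c_0\min\{\rho(h),1\}$ for every generator $\alpha$.

**Lemma 2.8 (Half a bit).** For every $\varepsilon>0$ there is $K$ such that, over any prime field, $\rho(h)\ge K$ implies $\Delta_\alpha(W)\ge\frac12-\varepsilon$ for all $\alpha\ne0$.

**Lemma 2.9 (One dimension).** For every $s>0$ there is $C_s\geq1$, independent of the field, with the following property. If $\alpha$ is a generator, $\rho(h)>0$ and $\Delta_\alpha(W)\le s$, then
$$\Delta_\alpha(W)\ge\Big(1-\frac{C_s\log p}{\rho(h)}\Big)\log p .$$

## 3 Local to global polarization

We first show that the decay rate of a potential passes to strong polarization without loss.

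**Theorem 3.1.** Let $\Phi\ge0$ be a bounded function of sources. Suppose that for each $\tau>0$ it is bounded away from zero on sources with $\rho(h)\ge\tau$. If $0<\delta\le1/k$ and
$$\mathbb E_j\Phi(W^{(j)})\le(1-\delta)\Phi(W)\quad\text{for all }W,$$
then $\mu(M)\le(\ln k)/\delta$.

*Proof.* Fix $\gamma\in(0,1)$ and $1-\delta<\lambda_1<\lambda_2<1$. Choose $\theta\in(0,1)$ so small that $(1-1/k)^{1-\theta}<\lambda_1$ and $\lambda_1\gamma^{-\theta}<\lambda_2$. Put $\Psi(W)=\rho(h)^\theta$.

Suppose that $h\le\tau$, where $\tau$ is small. Lemma 2.1 and Lemma 2.6, with $A=\{0\}$, give $H(W^{(b)})\le2\omega(\tau)h$. The other children have average entropy at most $kh/(k-1)$. By concavity,
$$\mathbb E_j\Psi(W^{(j)})\le\Big((1-1/k)^{1-\theta}+(2\omega(\tau))^\theta/k\Big)\Psi(W)\le\lambda_1\Psi(W)$$
once $\tau$ is small enough. The case $L-h\le\tau$ is identical, using child $a$ and $A=\mathbb F_q$.

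For all other sources, concavity gives $\mathbb E_j\Psi(W^{(j)})\le\Psi(W)=O(\Phi(W))$. Therefore
$$\mathbb E\Psi(W_{t+1})\le\lambda_1\mathbb E\Psi(W_t)+O((1-\delta)^t),$$
so $\mathbb E\Psi(W_t)=O(\lambda_1^t)$. Markov's inequality gives $\Pr[\rho(H_t)>\gamma^t]=O(\lambda_2^t)$. Let $\lambda_2\downarrow1-\delta$ and use $-\ln(1-\delta)\ge\delta$. $\square$

The sharp constants come from the following consequence.

**Proposition 3.2.** For each $\varepsilon\in(0,1)$ there is $C'_\varepsilon$ with the following property. Let $K\ge1$ and $s>0$. Suppose that every source satisfies $D_a,-D_b\ge c_0\min\{\rho(h),1\}$, and that $D_a,-D_b\ge s$ whenever $\rho(h)\ge K$. If $L\ge C'_\varepsilon Ks$, then
$$\mu(M)\le(1+\varepsilon)^2\,\frac{k\ln k}{\pi^2s^2}\,L^2 .$$

*Proof.* Take $\Phi=f_1(h)+f_2(h)$, where
$$f_1(h)=\sin(\pi h/L),\qquad f_2(h)=\varepsilon\sqrt{K\rho(h)}/L.$$
Both functions are concave, so neither increases in expectation.

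Suppose that $\rho(h)\ge K$. The gap between $f_1$ and its tangent at $h$ grows as we move away from $h$. Keeping only children $a$ and $b$, we see that the expectation of $f_1$ drops by at least
$$\frac{2f_1(h)-f_1(h+s)-f_1(h-s)}k=\frac2k\Big(1-\cos\frac{\pi s}L\Big)f_1(h)\ge\frac{\pi^2s^2}{(1+\varepsilon)kL^2}f_1(h).$$
In this range $f_2\le\varepsilon f_1$.

Suppose instead that $0<\rho(h)<K$. By symmetry, assume $\rho(h)=h$. Then $D_b\le-c_0h/K$, so by (1) the expectation of $f_2$ drops by $\Omega(f_2/(kK^2))$. In this range $f_1\le\pi f_2/\varepsilon$. Hence $\Phi$ drops by $\Omega(\varepsilon\Phi/(kK^2))$.

For large $C'_\varepsilon$, Theorem 3.1 therefore applies with $\delta=\pi^2s^2/((1+\varepsilon)^2kL^2)$. $\square$

## 4 Local polarization of general kernels

### 4.1 A dichotomy

Over a prime field, Lemmas 2.1 and 2.7 already provide a child whose entropy moves substantially. Over other fields we show that either the entropy moves or one of $\Theta_2,\Theta_3$ does. Put
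$$g(W)=k^{-1/2}+\sqrt{\Theta_2(W)}+\sqrt{\Theta_3(W)} .$$

**Lemma 4.1.** There is an absolute $c_1\in(0,\frac12)$ such that, for every polarizing $M$ and every source $W$, at least one of the following holds:

1. $\max_j|D_j|\ge c_1\min\{\rho(h),1\}$;
2. for some $r\in\{2,3\}$, we have $\Theta_r(W)\ge g(W)^2/54$ and $|\Theta_r(W^{(a)})-\Theta_r(W)|\ge\Theta_r(W)/780$.

*Proof.* Let $c_1$ be small and suppose that the first alternative fails. By Lemmas 2.1 and 2.7, some subgroup $A$ has
$$\kappa:=\kappa_A(W)=\phi+\chi\le26D_a<\rho(h).$$
By (2), $A$ is nontrivial.

*Step 1: $\kappa\ge1/(3k)$.* Let $W'$ be $W$ with $X\bmod A$ revealed, and let $W''=W'+U_A$. Passing from $W$ to $W'$ can only decrease the entropy of each child, and the total decrease is $k\phi$. Passing from $W'$ to $W''$ can only increase the entropy of each child, and the total increase is $k\chi$. The source $W''$ is uniform on a known coset of $A$, so its children have the same entropies as those of $U_A$. Writing $D_j(U_A)$ for the increments of $U_A$, we obtain
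$$|D_j(U_A)|\le|D_j|+(k+1)\kappa.\tag{4}$$

Each $D_j(U_A)$ is an integer multiple of $\log p$. Suppose that all of them vanish. Then the image of $A^k$ under $\mathbf x\mapsto(\mathbf xM)_{\le j}$ has size $|A|^j$, so it equals the image of $A^j\times\{0\}$. Every point of the latter image has its last coordinate in $A$. Thus $M_{ij}A\subseteq A$ for all $i,j$.

The entries of $M$ generate $\mathbb F_q$, so this would make $A$ trivial. Hence some $|D_j(U_A)|\ge1$, and (4) gives $\kappa\ge1/(3k)$.

*Step 2: one of the $\Theta_r$ moves.* Since $W$ is a summand of $W^{(a)}$, the parameter $\chi$ of $W^{(a)}$ is at most that of $W$. By (2),
$$\kappa_A(W^{(a)})\le\kappa+D_a\le27D_a.$$

Put $\omega=\omega(54c_1)$. For any source with $\kappa_A\le27c_1$, two applications of Lemma 2.6 give
$$\Theta_2=\phi+\chi+O(\omega\kappa_A),\qquad\Theta_3=2\phi+\chi+O(\omega\kappa_A).$$
By (2), such a source has
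$$H-\log|A|=2\Theta_3-3\Theta_2+O(\omega\kappa_A).$$
Subtracting this identity for $W$ from the one for $W^{(a)}$ yields
$$D_a=2\big(\Theta_3(W^{(a)})-\Theta_3(W)\big)-3\big(\Theta_2(W^{(a)})-\Theta_2(W)\big)+O(\omega D_a).$$
For small $c_1$, some $\Theta_r$ therefore changes by at least $D_a/10\ge\kappa/260$.

Finally, $\kappa/2\le\Theta_r(W)\le3\kappa$ for both values of $r$. With Step 1 this gives $g^2\le27\kappa$, and the second alternative follows. $\square$

### 4.2 Proof of the upper bound in Theorem 1.3

Let $f(W)=f(h)=\sqrt{h(L-h)}$. Neither $f$ nor $g$ increases in expectation, by concavity and Lemma 2.2. We claim that one of them contracts by a factor $1-\Omega(1/(kL^2))$. We may assume $\rho(h)>0$.

Suppose that the first alternative of Lemma 4.1 holds, and put $u=\min\{\rho(h),1\}$. Within distance $\rho(h)/2$ of $h$,
$$-f''=\frac{L^2}{4f^3}=\Omega\Big(\frac{L^2}{f(h)^3}\Big).$$
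Some child lies at distance at least $c_1u$ from $h$. Comparison with the tangent at $h$ shows that the relative drop of $f$ is
$$\Omega\Big(\frac{u^2L^2}{kf(h)^4}\Big)=\Omega\Big(\frac{u^2}{k\rho(h)^2}\Big)=\Omega\Big(\frac1{kL^2}\Big).$$

If the second alternative holds, apply (1) to $\Theta_r$. The expectation of $\sqrt{\Theta_r}$ drops by $\Omega(\sqrt{\Theta_r}/k)=\Omega(g/k)$. This proves the claim.

Now take $\Phi=\sqrt{fg}$. By Cauchy–Schwarz,
$$\mathbb E_j\Phi(W^{(j)})\le\sqrt{\mathbb E_jf(W^{(j)})\;\mathbb E_jg(W^{(j)})}\le\Big(1-\Omega\big(\tfrac1{kL^2}\big)\Big)\Phi(W).$$
Since $g\ge k^{-1/2}$, Theorem 3.1 applies and gives $\mu(M)=O(kL^2\log k)$. $\square$

### 4.3 Proofs of the upper bounds in Theorems 1.4 and 1.5

In both theorems, the coefficients $\alpha,\beta$ of Lemma 2.1 are generators. Lemma 2.7 therefore supplies the first hypothesis of Proposition 3.2.

For Theorem 1.4, Lemma 2.8 supplies the second hypothesis with $s=\frac12-\varepsilon$ and $K$ depending only on $\varepsilon$. Let $p\to\infty$ and then $\varepsilon\to0$. No threshold depends on $k$ or $M$.

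For Theorem 1.5(1), Lemma 2.9 supplies it with $s=(1-\varepsilon)\log p$ and $K=C_s\log p/\varepsilon$. Let $m\to\infty$ and then $\varepsilon\to0$.

For Theorem 1.5(2), fix $s$ arbitrarily large. Once $\log p\ge2s$, Lemma 2.9 supplies the hypothesis with $K=2C_s\log p$. The condition $L\ge C'_{1/2}Ks$ holds once $m$ is large in terms of $s$. Hence $\mu(M)=O(L^2/s^2)$, with an absolute implied constant. $\square$

## 5 Proofs of Entropic Lemmas

### 5.1 Sums near a subgroup

*Proof of Lemma 2.6.* Write $\bar X_i=X_i\bmod A$.

Condition on $(Y_i,\bar X_i)$, and translate the resulting law of $X_i$ to a law $P_i$ on $A$. Then $\chi_i=\mathbb E\,\mathrm{KL}(P_i\|U_A)$. Conditioning reduces entropy, so $\chi\le\mathbb E\,\mathrm{KL}(P_1*P_2\|U_A)$.

A Markov kernel multiplies relative entropy by at most the largest total variation distance between two of its rows [CIRRSZ93]. For convolution with $P_2$, Pinsker's inequality bounds this distance by $2\sqrt{\mathrm{KL}(P_2\|U_A)}$. Independence and Jensen's inequality give $\chi\le2\sqrt{\chi_2}\,\chi_1$.

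For the other parameter, put $S=\bar X_1+\bar X_2$. Then $\phi=\phi_1+\phi_2-H(\bar X_1\mid S,Y_1,Y_2)$. Fix values of $Y_1,Y_2$. Let $h_i$ be the resulting entropy of $\bar X_i$, and let $e$ be the resulting value of $H(\bar X_1\mid S)$. Always $e\le\min\{h_1,h_2\}$.

Put $\theta=\sqrt\kappa$. The pairs with $\max\{h_1,h_2\}>\theta$ contribute at most $2\phi_1\phi_2/\theta\le\theta(\phi_1+\phi_2)$ to the average of $e$.

For the remaining pairs, translate so that $0$ is the likeliest value of each $\bar X_i$, and put $\pi_i=\Pr[\bar X_i\ne0]$. Then $\pi_i\le h_i\le\theta$, and so $h_i\ge\pi_i\log(1/\theta)$.

Reveal whether both variables are nonzero. This costs at most $2\sqrt{\pi_1\pi_2}\le\pi_1+\pi_2$ bits. The case in which both are nonzero contributes at most $\pi_2h_1$. In the other case $\bar X_1\in\{0,S\}$, which contributes at most $\pi_1+\pi_2$. Thus
$$e\le\Big(\frac2{\log(1/\theta)}+\theta\Big)(h_1+h_2).$$
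Averaging completes the proof. $\square$

### 5.2 Small increments

*Proof of Lemma 2.7.* Write $\Delta=d(W;-\alpha W)$. By averaging, some conditional law $X_0$ of $-\alpha W$ has $d(W;X_0)\le\Delta$. Averaging again, some conditional law of $W$ is within $\Delta$ of $X_0$. Theorem 2.3 gives a subgroup with $d(X_0;U_A)\le12\Delta$. Hence $d(W;U_A)\le13\Delta$, which proves part 1.

If $\alpha$ is a generator and $\Delta<\min\{\varepsilon_0,1/27\}$, then (3) forces $\alpha A=A$. So $A$ is trivial, and (2) gives $\rho(h)\le26\Delta$. This proves part 2. $\square$

### 5.3 Half a bit

We need Theorem 2.5 for non-identical summands with side information. The version without side information was conjectured in [GGK26] and is treated in [Wan26], so we claim no novelty for it. We include a short derivation of what we need.

*Proof of Lemma 2.8.* Put $d^+(W;W')=d(W;-W')$. Let $\sigma_1(K)$ be the infimum of $\min\{d^+(W;W'),1\}$ over all prime fields and all pairs of sources whose entropies satisfy $\rho\ge K$. Define $\sigma_0(K)$ in the same way for sources without side information. Both functions are nondecreasing. Call their limits $\bar\sigma_1$ and $\bar\sigma_0$. It suffices to show that $\bar\sigma_1\ge\frac12$.

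Suppose that $d^+(W;W')<1$ and that both entropies satisfy $\rho\ge2K$. Let $h_y,h'_{y'}$ be the entropies of the conditional laws. Then $\mathbb E|h_y-h'_{y'}|\le2$. By Jensen's inequality, $\mathbb E|h_y-H(W')|$ and $\mathbb E|h'_{y'}-H(W)|$ are at most $2$. So both conditional laws satisfy $\rho\ge K$ with probability at least $1-4/K$. This gives $\sigma_1(2K)\ge(1-4/K)\sigma_0(K)$, and hence $\bar\sigma_1\ge\bar\sigma_0$.

Now let $X,X'$ be independent random variables whose entropies satisfy $\rho\ge K$, with $d^+(X;X')<1$. Put $Z=X+X'$, and consider the sources $T=(X,Z)$ and $T'=(X',Z)$. For two independent copies $(X_i,X_i',Z_i)$,
$$2H(Z)=H(X_1+X_2',\,X_2+X_1')\ge H(Z_1+Z_2)+H(X_1+X_2'\mid Z_1,Z_2).$$
Since $H(T)=H(T')=H(X)+H(X')-H(Z)$, this rearranges to
$$2d^+(X;X')\ge d^+(Z;Z)+d^+(T;T').$$
The entropies of $Z,T,T'$ are within $1$ of $\frac12(H(X)+H(X'))$. By Theorem 2.5, the right side is at least $\frac12-o(1)+\sigma_1(K-1)$ as $K\to\infty$. Thus $2\bar\sigma_0\ge\frac12+\bar\sigma_1\ge\frac12+\bar\sigma_0$, as required. $\square$

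### 5.4 One dimension

The idea is to polarize $W$ to subgroups using $G_2$, as in multilevel polarization [SP11], and then apply (3).

*Proof of Lemma 2.9.* As in Section 5.2, choose a random variable $X_0$ with $d(W;X_0)\le s$. Then $d(X_0;-X_0)\le3d(X_0;X_0)\le6s$.

Apply Theorem 2.4, and let $A$ be generated by $A_0$ and the common differences of $P$. Then $H(X_0\bmod A)=O_s(1)$ and $\log|A|\le H(X_0)+O_s(\log p)$. By (2) and the triangle inequality, $d(W;U_A)=O_s(\log p)$.

Run the process $W_t$ with the kernel $G_2$. Both children of $U_A$ are again uniform on $A$. Lemma 2.2 therefore gives $\mathbb E\,d(W_t;U_A)\le d(W;U_A)$, and so
$$\mathbb E|H_t-h|\le4d(W;U_A)\le C_s\log p\qquad\text{for all }t.\tag{5}$$

The bounded martingale $H_t$ has increments $\pm\Delta_1(W_t)$, so $\Delta_1(W_t)\to0$ almost surely. Choose a subgroup $A_t$ minimizing $\kappa_{A_t}(W_t)$. By Lemma 2.7, this minimum tends to zero almost surely, and it is bounded.

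If $A_t$ is trivial, then $|H_t-h|\ge\rho(h)-\kappa_{A_t}(W_t)$. So (5) gives
$$\limsup_t\Pr[A_t\text{ is trivial}]\le C_s\log p/\rho(h).$$
If $A_t$ is nontrivial, then (3) gives $\Delta_\alpha(W_t)\ge\log p-\kappa_{A_t}(W_t)$. Finally, $\Delta_\alpha(W)\ge\mathbb E\Delta_\alpha(W_t)$ by Lemma 2.2. Let $t\to\infty$. $\square$

## 6 Channels that polarize slowly

### 6.1 Reduction to $2\times2$ kernels

**Lemma 6.1.** Suppose that a $2\times2$ kernel $M$ and a source satisfy $\mathbb E[H_t(L-H_t)]=\Omega(\lambda^t)$, with $0<\lambda<1$. Under $M\oplus I_{k-2}$, the same source satisfies $\mathbb E[H_t(L-H_t)]=\Omega(\lambda_k^t)$, where $\lambda_k=1-\frac2k(1-\lambda)$. Consequently,
$$\mu(M\oplus I_{k-2})\ge\frac{\ln k}{\ln(1/\lambda_k)}\ge\frac{\lambda}{2(1-\lambda)}\,k\ln k .$$

*Proof.* Each step is a step of $M$ with probability $2/k$, and otherwise leaves the source unchanged. Averaging over the binomial number of steps of $M$ gives the first claim. For the second, take $\gamma<\lambda_k$ and use
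$$\mathbb E[H_t(L-H_t)]\le L\gamma^t+L^2\Pr[\rho(H_t)>\gamma^t].\qquad\square$$

Let $M=\left(\begin{smallmatrix}1&0\\ \alpha&1\end{smallmatrix}\right)$ with $\alpha$ a generator. Two channels are easy to analyze.

For an erasure channel, the erasure probability $z$ becomes $2z-z^2$ or $z^2$. The expectation of $z(1-z)$ is multiplied by $1-z(1-z)\ge\frac34$. So $\lambda=\frac34$ is admissible over every field.

For $m\ge3$, let $A_i$ be the $\mathbb F_p$-span of $1,\alpha,\dots,\alpha^{i-1}$. For $0<i<m$,
$$A_i+\alpha A_i=A_{i+1},\qquad A_i\cap\alpha^{-1}A_i=A_{i-1}.$$
With additive noise uniform on $A_1$, the process $H_t/\log p$ is therefore a simple random walk absorbed at $0$ and $m$. The expectation of $\sin(\pi H_t/L)$ is multiplied by $\cos(\pi/m)$ at each step. So $\lambda=\cos(\pi/m)$ is admissible.

These examples prove the last lower bound in Theorem 1.3 and the lower bound in Theorem 1.5(1). The remaining lower bounds follow from Lemma 6.1 and the next theorem, with the erasure channel covering small primes.

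**Theorem 6.2.** Let $p$ be a large prime. Consider the kernel $G_2$ and the additive channel with noise uniform on $\{1,\dots,\lceil\sqrt p\rceil\}$. Then $\mathbb E[H_t(L-H_t)]=\Omega_p(\lambda^t)$, where
$$1-\lambda=\Big(1+O\big(\tfrac{\log L}L\big)\Big)\frac{\pi^2}{8L^2}.$$

For the rest of this section $p$ is sufficiently large, and $\nu=2^\ell$ satisfies $L^3\le\nu<2L^3$.

Write $W^-$ and $W^+$ for the first and second children under $G_2$. Write $W^w$ for the descendant along a word $w$ in these signs, and $\bar w$ for the word with every sign flipped. We view $\mathbb F_p$ inside the circle $\mathbb R/p\mathbb Z$, where $\|x\|$ denotes distance to $0$. Put $e(x)=\exp(2\pi ix/p)$.

### 6.2 Localized sources

A source is *$(r,u)$-localized* if some estimator $\hat X(Y)\in\mathbb R/p\mathbb Z$ satisfies $\Pr[\|X-\hat X\|>r]\le u$.

**Lemma 6.3.** Let $W$ be $(r,u)$-localized.

1. The descendant along $-^\ell$ is $(\nu r,\nu u)$-localized.
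2. The descendant along $+^\ell$ is $(2r,(4u)^{\nu/2})$-localized.
3. Let $w$ have length $T$, and let $S_t$ be the number of minuses less the number of pluses among its first $t$ letters. Put $r_t=r2^{S_t/2}$. If $\nu r_t\le p/4$ for all $t\le T$, then $W^w$ is $\big(\nu r_T,\ 2^T(u+4e^{-\nu^2/2})\big)$-localized.

*Proof.* For part 1, add the $\nu$ estimates.

For part 2, every entry in the last row of $(G_2^{-1})^{\otimes\ell}$ is $\pm1$. Thus each $X_i$ equals $\pm V_\nu$ plus a function of $V_{<\nu}$. We obtain $\nu$ estimates of $V_\nu$ with independent errors. Output a point within $r$ of more than half of them, if one exists. Unless at least half the estimates fail, this point is within $2r$ of $V_\nu$. The exceptional event has probability at most $2^\nu u^{\nu/2}$.

For part 3, we construct estimators inductively. At time $t$, except with probability $u_t$, the error will agree modulo $p$ with a real variable $N_t$ satisfying
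$$\mathbb E\exp(\theta N_t)\le\exp(\theta^2r_t^2/2)\qquad\text{for all real }\theta.$$
Initially, replace errors larger than $r$ by zero, subtract the mean, and shift the estimator accordingly. Hoeffding's lemma gives the claim with $u_0=u$.

At a minus step, add the two estimates and take $N_{t+1}=N_t^1+N_t^2$.

At a plus step, the side information reveals the sum of the two errors modulo $p$. Add half of its representative in $(-p/2,p/2]$ to the second estimate. If neither copy is exceptional and $|N_t^1+N_t^2|<p/2$, the new error is $N_{t+1}=(N_t^2-N_t^1)/2$. The inequality on the sum fails with probability at most $2\exp(-p^2/(16r_t^2))\le2e^{-\nu^2}$.

In both cases $N_{t+1}$ satisfies the required bound, and $u_{t+1}\le2u_t+2e^{-\nu^2}$. Finally, $\Pr[|N_T|>\nu r_T]\le2e^{-\nu^2/2}$. $\square$

### 6.3 The dual source

Localization keeps the entropy away from $L$. To keep it away from $0$, we localize a dual source.

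Let $P_y$ be the law of $X$ given $Y=y$, and put $\psi_y=\sqrt{P_y}$. The *dual* of $W$ is $W^*=(\Xi,Y)$, where
$$\Pr[\Xi=\xi\mid Y=y]=|\hat\psi_y(\xi)|^2$$
and the hat denotes the unitary Fourier transform. These conditional laws are symmetric, because $\psi_y$ is real. Also define
$$F_\xi(W)=\mathbb E\,\big|\mathbb E[e(\xi X)\mid Y]\big| .$$

**Lemma 6.4.** If $(W^*)^{\bar w}$ is $(r,u)$-localized, then $F_\xi(W^w)\le2\sqrt u$ whenever $\|\xi\|>2r$.

*Proof.* Let $w$ have length $t$. Unrolling the recursion gives $W^w=(V_j,(V_{<j},\mathbf Y))$, where $\mathbf V=\mathbf XG_2^{\otimes t}$ and $w$ is the binary expansion of $j-1$.

Put $\tilde{\mathbf V}=\boldsymbol\Xi\,(G_2^{-\mathsf T})^{\otimes t}$. Reversing the rows and columns of $G_2^{-\mathsf T}$ gives $JG_2J$, where $J=\mathrm{diag}(1,-1)$. Sign changes do not affect the conditional law of $\boldsymbol\Xi$. Hence $(\tilde V_j,(\tilde V_{>j},\mathbf Y))$ is, up to sign, the source $(W^*)^{\bar w}$.

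Fix $\mathbf Y=\mathbf y$. Define $\Psi(\mathbf v)=\prod_i\psi_{y_i}(x_i)$ for $\mathbf v=\mathbf xG_2^{\otimes t}$. Then $|\Psi|^2$ is the law of $\mathbf V$, and $|\hat\Psi|^2$ is the law of $\tilde{\mathbf V}$.

Let $\Gamma(v_{<j},\zeta,\eta)$ be the Fourier transform of $\Psi$ in coordinates $j$ and above, with $\zeta$ the $j$th frequency. By Parseval, $Q(\zeta,\eta)=\sum_{v_{<j}}|\Gamma|^2$ is the law of $(\tilde V_j,\tilde V_{>j})$. Parseval again, followed by Cauchy–Schwarz in $v_{<j}$, gives
$$\sum_{v_{<j}}\Big|\sum_{v_{\ge j}}|\Psi(\mathbf v)|^2e(\xi v_j)\Big|
\le\sum_{v_{<j},\zeta,\eta}|\Gamma(v_{<j},\zeta,\eta)|\,|\Gamma(v_{<j},\zeta+\xi,\eta)|
\le\sum_{\zeta,\eta}\sqrt{Q(\zeta,\eta)Q(\zeta+\xi,\eta)} .$$
The left side averages over $\mathbf y$ to $F_\xi(W^w)$. On the right, at least one of $\zeta$ and $\zeta+\xi$ is farther than $r$ from the estimate of $\tilde V_j$. By Cauchy–Schwarz, the average of the right side is at most $2\sqrt u$. $\square$

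### 6.4 Removing the accumulated error

Call $W$ *balanced* if, for some $r\in[\sqrt p,\nu^{13}\sqrt p]$,
$$W\text{ is }\big(r,\tfrac1{16\nu}\big)\text{-localized}\qquad\text{and}\qquad W^*\text{ is }\big(\nu^4p/r,\tfrac1{16\nu}\big)\text{-localized}.$$

A balanced source has $\rho(h)\ge\frac14$. Indeed, Fano's inequality gives $h\le L-1$. Lemma 6.4, applied with the empty word, gives $F_\xi(W)\le\frac12$ for $\xi=(p-1)/2$. On the other hand $F_\xi(W)\ge1-2h$, since the optimal error probability for guessing $X$ is at most $h$.

**Lemma 6.5 (Renewal).** Put $R=4\nu^2\sqrt p$ and $\xi_0=4\nu^6\sqrt p$. Suppose that $W$ is $(R,p^{-10})$-localized and that $F_\xi(W)\le\frac12$ whenever $\|\xi\|>\xi_0$. Then the descendant $W'$ along $-^{18\ell}$ is balanced.

*Proof.* Take two conditionally independent copies of $X$ given $Y$, and let $D\in(-p/2,p/2)$ represent their difference. Put $\sigma^2=\mathbb ED^2$ and
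$$\varphi(\xi)=\mathbb E\cos(2\pi\xi D/p)=\mathbb E\,\big|\mathbb E[e(\xi X)\mid Y]\big|^2\in[0,F_\xi(W)].$$
We represent frequencies by integers in $(-p/2,p/2)$. Since $\Pr[|D|>2R]\le2p^{-10}$, we have $\sigma\le3R$.

*Step 1: Fourier decay.* For $0<|\xi|\le\xi_0$, choose an integer $i$ with $\xi_0<i|\xi|\le2\xi_0$. The inequality $1-\cos i\theta\le i^2(1-\cos\theta)$ gives
$$1-\varphi(\xi)\ge\xi^2/(8\xi_0^2).\tag{6}$$
Also $1-\varphi(1)\le2\pi^2\sigma^2/p^2$. Hence $\sigma\ge p/(4\pi\xi_0)\ge1$, and so $\mathbb E[D^2;|D|\le2R]\ge\sigma^2/2$.

For $|\xi|\le p/(4R)$, we use $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$ to get $1-\varphi(\xi)\ge4\xi^2\sigma^2/p^2$. For larger $|\xi|$, the hypothesis and (6) give $1-\varphi(\xi)\ge2^{-15}\nu^{-16}$.

The source $W'$ is a sum of $\nu^{18}$ copies of $W$. Put $\Sigma=\nu^9\sigma$. Then, for all $\xi$,
$$\varphi(\xi)^{\nu^{18}}\le\exp(-4\xi^2\Sigma^2/p^2)+p^{-10}.\tag{7}$$

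*Step 2: $W'$ is localized.* Put $r=\nu\Sigma$. Our bounds on $\sigma$ place $r$ in $[\sqrt p,\nu^{13}\sqrt p]$.

Two conditionally independent samples from $W'$ differ by a sum of $\nu^{18}$ independent copies of the symmetric variable $D$. By Chebyshev's inequality, they are within $r$ of each other except with probability $\nu^{-2}$. For each value of the side information, use the best value of the second sample as the estimate. Thus $W'$ is $(r,\nu^{-2})$-localized.

*Step 3: its dual is localized.* Let $P$ be the random conditional law of $W'$, and let $v$ be an integer with $0\le v\le\Sigma/\nu^3$. By Parseval and (7),
$$\mathbb E\|P-P(\cdot+v)\|_2^2=\frac1p\sum_\xi\varphi(\xi)^{\nu^{18}}|1-e(\xi v)|^2=O\Big(\frac{v^2}{\Sigma^3}+p^{-10}\Big)=O\Big(\frac1{\nu^6\Sigma}\Big).$$
Apply Cauchy–Schwarz on the $O(\nu\Sigma)$ points within $2r$ of the estimate, and Step 2 elsewhere. This gives
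$$\mathbb E\|P-P(\cdot+v)\|_1\le O(\nu^{-5/2})+2\nu^{-2}\le3\nu^{-2}.$$
The dual variable $\Xi$ of $W'$ therefore satisfies
$$\mathbb E\big[1-\cos(2\pi v\Xi/p)\big]=\tfrac12\,\mathbb E\big\|\sqrt P-\sqrt{P(\cdot+v)}\big\|_2^2\le\tfrac32\nu^{-2}.$$

Average over $v=0,\dots,\lfloor\Sigma/\nu^3\rfloor$. By the geometric series bound, the average cosine is at most $\frac12$ whenever $\|\Xi\|>\nu^3p/\Sigma=\nu^4p/r$. That event thus has probability at most $3\nu^{-2}\le1/(16\nu)$. $\square$

### 6.5 Proof of Theorem 6.2

The initial source is balanced with $r=\lceil\sqrt p\rceil$. It is clearly $(r,0)$-localized. Its dual satisfies $\Pr[\Xi=\xi]\le p/(4r\|\xi\|^2)$ for $\xi\neq0$, so $\Pr[\|\Xi\|>\nu^4p/r]\le\nu^{-4}$.

Now let $W$ be any balanced source, with scale $r$, and put $z=\lfloor L\rfloor-12\ell-6$. Consider words made of the following four parts:

1. the word $+^\ell-^\ell$;
2. a fixed word of length $26\ell$ whose excess $S$ of minuses over pluses satisfies $r2^{S/2}\in[\sqrt p,2\sqrt p]$;
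3. any word of length $\nu/4$ whose running excess stays in $(-z,z)$ and ends at $0$;
4. the word $-^{18\ell}$.

We claim that every such word leads to a balanced source. We follow $W$ along the word and $W^*$ along the flipped word.

After part 1, Lemma 6.3 shows that the two descendants are localized with radii $2\nu r$ and $2\nu^5p/r$. Each has failure probability at most $2^{-\nu}$.

Parts 2 and 3 have total length $T\le\nu/2$. Along them, the scale $r_t=r2^{S_t/2}$ stays in $[8\nu^6,\ p/(8\nu^2)]$ and ends in $[\sqrt p,2\sqrt p]$. So Lemma 6.3(3) applies to both descendants. Their final radii are at most $4\nu^2\sqrt p$ and $2\nu^6\sqrt p$. Their failure probabilities are at most
$$2^{\nu/2}\big(2^{-\nu}+4e^{-\nu^2/2}\big)\le p^{-10}.$$
Lemma 6.4 now supplies the Fourier hypothesis of Lemma 6.5. Part 4 therefore restores balance, proving the claim.

A simple random walk of even length $\nu/4$ stays in $(-z,z)$ and returns to $0$ with probability
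$$\frac1z\sum_{\substack{1\le i<2z\\ i\text{ odd}}}\cos^{\nu/4}\frac{\pi i}{2z}\ \ge\ \frac1z\cos^{\nu/4}\frac\pi{2z}.$$
This is the spectral expansion for the walk killed at $\pm z$.

Put $T_0=\nu/4+46\ell$, and define $\lambda$ by
$$\lambda^{T_0}=2^{-46\ell}z^{-1}\cos^{\nu/4}(\pi/2z).$$
A random word of length $T_0$ takes any balanced source to a balanced source with probability at least $\lambda^{T_0}$. Iterating gives $\mathbb E[H_t(L-H_t)]\ge\lambda^t/16$ whenever $T_0$ divides $t$. This expectation is nonincreasing in $t$, so it is $\Omega_p(\lambda^t)$ for all $t$.

Finally, $z=L-O(\log L)$ and $\ell/\nu=O(\log L/L^3)$. Hence
$$-\ln\lambda=\Big(1+O\big(\tfrac{\log L}L\big)\Big)\frac{\pi^2}{8L^2}.\qquad\square$$

This completes the proofs of Theorems 1.3, 1.4 and 1.5.

## A Codes from polarization

*Proof of Corollary 1.6.* We use [BGNRS22, Thm. 1.11], which holds for every invertible matrix over a finite field. If $\Pr[\tau<H_t/L<1-\tau]<\varepsilon$, it gives a polar code of length $n=k^t$ with gap at most $\varepsilon+O(\tau)$, encoding and decoding time $O(n\log n)$, and failure probability $O(n\tau\log q)$. Taking $\tau=\gamma^t$ with $\gamma$ sufficiently small proves the first assertion.

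For the converse, let $\mathcal I$ be the information set, and let $h_1,\dots,h_n$ be the entropies of the descendants at depth $t$. Suppose that successive cancellation fails with probability at most $1/n$. Then each symbol in $\mathcal I$ can be guessed from the channel output and the true earlier symbols with error probability at most $1/n$. Fano's inequality gives $\sum_{j\in\mathcal I}h_j=O(\log n)$.

By the chain rule, the gap $\epsilon$, measured in $q$-ary symbols, satisfies
$$nL\epsilon=\sum_{j\notin\mathcal I}(L-h_j)-\sum_{j\in\mathcal I}h_j\ge\frac1L\sum_{j=1}^nh_j(L-h_j)-2\sum_{j\in\mathcal I}h_j .$$
Theorem 6.2 and Lemma 6.1 now give $\epsilon\ge\Omega(n^{-1/\mu_0})-O((\log n)/n)$, where $\mu_0=\ln k/\ln(1/\lambda_k)$. This $\mu_0$ has the stated asymptotics and exceeds $1$, so the second term is negligible. $\square$
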